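\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{corB}{COROLLARY B}
\newtheorem*{thmC}{THEOREM C}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\AAA}{{\sf A}}
\newcommand{\SSS}{{\sf S}}

\begin{document}

\title{Finite groups with few irreducible characters of each degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Characters, Degrees, Multiplicities, Brauer's Problem 1}
\subjclass[2020]{Primary 20C15; Secondary 20B35, 20D25}

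\begin{abstract}
We determine, up to a constant factor in the exponent, how large the Frattini quotient of a finite group can be if the group has at most $m$ irreducible characters of each degree.
\end{abstract}

\maketitle

\section{Introduction}

How large can a finite group be if only a few of its irreducible characters share any given degree? Let $m(G)$ be the largest number of irreducible complex characters of $G$ of one degree. This is also the largest number of isomorphic simple summands of $\mathbb{C}G$, so the question is part of Brauer's Problem 1 on the possible complex group algebras.

A. Moret\'o \cite{Mo} conjectured that $|G|$ is bounded in terms of $m(G)$. Using the solvable case, due to A. Jaikin-Zapirain \cite{J1}, he reduced the conjecture to the symmetric groups, for which it was proved by D. Craven \cite{Cr1}. This left open the size of the bound. Craven studied the growth of $m(G)$, especially for simple and symmetric groups, in \cite{Cr2} and \cite{Cr3}. For $\SSS_n$ his construction gives a small power of $n$, and hence a bound for $|\SSS_n|$ that is exponential in a power of $m(\SSS_n)$.

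Here we find the correct bound for every finite group, modulo its Frattini subgroup $\Phi(G)$. Logarithms are natural. The \emph{rank} $\rho(S)$ of a non-abelian simple group $S$ will mean $t$ if $S=\AAA_t$, the dimension of the natural module if $S$ is classical, and $1$ otherwise. (Orthogonal groups of odd dimension are taken in odd characteristic. For the small groups with several descriptions, we take the largest value.)

\begin{thmA}
Let $m\ge 3$, and let $G$ be a finite group with at most $m$ irreducible characters of each degree.
\begin{enumerate}[\rm(a)]
\item There is an absolute constant $C$ such that
$$|G:\Phi(G)|\le \exp\bigl(C(\log m)^2\log\log m\bigr).$$
\item If $G$ has no alternating composition factor of degree greater than $t$, then
$|G:\Phi(G)|\le \exp\bigl(C_t(\log m)^2\bigr)$, where $C_t$ depends only on $t$.
\item If every non-abelian composition factor of $G$ has rank less than $r$, then
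$|G:\Phi(G)|\le m^{C'_r}$, where $C'_r$ depends only on $r$.
\end{enumerate}
\end{thmA}

Apart from the constants, all three bounds are best possible. Indeed, $\SSS_n$ has order $n!$ and at most $\exp(\pi\sqrt{2n/3})$ irreducible characters, $\SL_n(2)$ has order at least $2^{n^2-2}$ and at most $2^n$ irreducible characters, and $m(G)=|G|$ if $G$ has prime order.

The closest earlier estimates assume much more, namely a bound on the total number $k(G)$ of irreducible characters. For groups with trivial solvable radical, B. Baumeister, A. Mar\'oti and H. P. Tong-Viet \cite[Theorem 2.1]{BMT}, improving on L. Pyber \cite{Py}, proved that $\log|G|=O_\epsilon\bigl((\log k(G))^{3+\epsilon}\bigr)$. For solvable groups with trivial Frattini subgroup, T. Keller \cite{Ke} bounded $|G|$ by a power of $k(G)$. Part (c) of Theorem A follows quickly from this line of work, and the main difficulty is in part (a).

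Our approach to (a) comes from T. Breuer, F. Calegari, S. Dolfi, G. Navarro and P. H. Tiep \cite{BCDNT}, who classified the groups whose real irreducible representations have pairwise different dimensions. In \cite[Lemma 5.2]{BCDNT}, they use a character of a simple group $S$ that extends to $\Aut(S)$ to transfer their hypothesis to the set stabilizers in the action of $G$ on the factors of a normal subgroup $S^n$. We use many extendible characters at once. The number available grows with the rank of $S$, so the larger the factors are, the smaller the group permuting them must be. A downward induction on the rank then gives the sharp bound. The proof depends on the Classification of Finite Simple Groups.

Since $\Phi(G)$ is nilpotent, a theorem of Jaikin-Zapirain \cite{J2} now yields an explicit form of the theorem of Moret\'o and Craven.

\begin{corB}
There is an absolute constant $C$ with the following property. Let $m\ge3$, and suppose that the finite group $G$ has at most $m$ inequivalent irreducible complex representations of each dimension, or at most $m$ inequivalent irreducible real representations of each dimension. Then
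$$|G|\le \exp\exp\exp\bigl(C(\log m)^2\log\log m\bigr).$$
\end{corB}

We do not expect Corollary B to be sharp. We have not determined the correct bound for $|\Phi(G)|$, even when $G$ is a $p$-group.

Extendibility is what allows us to see the degrees of a factor group among the characters lying over a given one. Without it, these characters can all have the same degree. Suppose that $Z\unlhd G$ and that $\lambda\in\Irr(Z)$ is $G$-invariant. It has been conjectured that $G/Z$ is solvable whenever all members of $\Irr(G|\lambda)$ have the same degree (see \cite{Hi} and \cite[Conjecture 11.1]{N}). This is true if there is only one such character \cite{HI}, or if they are transitively permuted by automorphisms of $G$ that stabilize $Z$ \cite{NR}. In the last section we observe that it fails in general. The construction is elementary and may have been noticed by others, but we know of no reference.

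\begin{thmC}
Let $K$ be any finite group. Then there are a finite group $G=A\rtimes K$ with $A$ abelian, a central subgroup $Z\le A$ of $G$, and $\lambda\in\Irr(Z)$, such that every member of $\Irr(G|\lambda)$ has degree $|K|$. If $K$ is perfect, then $G$ can be chosen perfect.
\end{thmC}

\section{Solvable groups}

All groups are finite, and our notation for characters follows \cite{Is}. We write $\Sol(G)$ for the solvable radical of $G$, and $\tau(x)$ for the number of positive divisors of $x$.

\begin{lem}\label{basic}
Let $N$ be a normal subgroup of $G$ of index $e$, and let $G_1$ and $G_2$ be groups.
\begin{enumerate}[\rm(a)]
\item $m(G/N)\le m(G)$ and $m(G_1\times G_2)\ge m(G_1)m(G_2)$.
\item $m(N)\le e^2m(G)$ and $m(G)\le e^2m(N)$.
\item $k(N)\le e\,k(G)$ and $k(G)\le m(G)\tau(|G|)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear. If $\chi\in\Irr(G)$ lies over $\theta\in\Irr(N)$, then $\chi(1)/\theta(1)\in\{1,\dots,e\}$. Each $\chi$ lies over at most $e$ characters $\theta$, and each $\theta$ lies under at most $e$ characters $\chi$. This gives (b) and the first half of (c). The second half holds because character degrees divide $|G|$.
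\end{proof}

The comparison of $k(G)$ with $\tau(|G|)$ was already used in \cite{Mo}. We need it in the following form.

\begin{lem}\label{transfer}
For each $\beta>0$ there is a constant $C(\beta)$ such that, if $N\unlhd G$ and $k(N)\ge |N|^\beta$, then
$$|G|\le \bigl(2m(G)|G:N|\bigr)^{C(\beta)}.$$
\end{lem}

\begin{proof}
We may assume that $\beta\le1$. There is a constant $c=c(\beta)$ with $\tau(x)\le cx^{\beta/2}$ for all $x$. Writing $e=|G:N|$, Lemma~\ref{basic}(c) gives
$$|G|^\beta\le e|N|^\beta\le e^2k(G)\le c\,e^2m(G)|G|^{\beta/2}.$$
Hence $|G|\le (c\,e^2m(G))^{2/\beta}$.
\end{proof}

\begin{thm}\label{solvable}
There is an absolute constant $C$ such that, for every group $G$,
$$|G:\Phi(G)|\le \bigl(2m(G)|G:\Sol(G)|\bigr)^C.$$
\end{thm}

\begin{proof}
We may assume that $\Phi(G)=1$. Let $N=\Sol(G)$. Then $\Phi(N)\le\Phi(G)=1$. By \cite[Theorem 3.1]{Ke}, there is an absolute constant $\beta>0$ such that $k(N)\ge|N|^\beta$ for every solvable group $N$ with trivial Frattini subgroup. Now apply Lemma~\ref{transfer}.
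\end{proof}

\section{Simple groups}

For a non-abelian simple group $S$, we put
$$\kappa(S)=\log\bigl(m(S)/|\Out(S)|^2\bigr).$$
We need a lower bound for $\kappa(S)$ in terms of the rank. For alternating groups the constructions of \cite{Cr1,Cr2} do not give enough characters, so we use a counting argument.

\begin{lem}\label{sym}
If $t$ is large enough, then $m(\SSS_t)\ge 16\exp(\sqrt t/2)$.
\end{lem}

\begin{proof}
Let $a=\lceil\sqrt{2t}\,\rceil$ and $L=2a$. Let $p_a(j)$ be the number of partitions of $j$ whose diagram fits in an $a\times a$ square. By Sylvester's theorem (see \cite[Theorem 3.10]{An}), $p_a(j)$ is symmetric about $a^2/2$ and non-decreasing for $j\le a^2/2$. Put $t_0=\lfloor (a-1)^2/2\rfloor$. Since $t_0\le t\le a^2/2$, we have
\begin{equation}\label{box}
p_a(t)\ge p_a(t_0)\ge p_{a-1}(t_0)\ge \frac{1}{(a-1)^2+1}\binom{2a-2}{a-1}\ge \frac{2^L}{L^3}.
\end{equation}

For $X\subseteq\{1,\dots,L\}$, let $h(X)$ be the product of the numbers $j-i$ with $1\le i<j\le L$, $i\notin X$ and $j\in X$. A partition $\lambda$ counted by $p_a(t)$ is determined by the set $X=\{\lambda_i+a-i+1\mid 1\le i\le a\}$, and $h(X)$ is the product of its hook lengths (see \cite[\S2.7]{JK}). So the corresponding character of $\SSS_t$ has degree $t!/h(X)$.

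Let $p\le L$ be a prime, and let $v_p(X)$ be the exponent of $p$ in $h(X)$. Adding one element to $X$ multiplies $h(X)$ by a quotient of two divisors of $L!$. It therefore changes $v_p(X)$ by at most $L/(p-1)\le 2L/p$. Now choose $X$ uniformly among all $2^L$ subsets. The bounded differences inequality \cite{Mc} states that, if a function of $L$ independent variables changes by at most $c$ when one variable is changed, then it differs from its mean by at least $s$ with probability at most $2\exp(-2s^2/(Lc^2))$. Hence
\begin{equation}\label{typical}
|v_p(X)-\mathbb{E}v_p|< L^{3/2}(\log L)/p\quad\text{for all primes }p\le L,
\end{equation}
except with probability at most $2L\exp(-(\log L)^2/2)$. For large $L$, this probability is less than $1/(2L^3)$. By \eqref{box}, at least $2^{L-1}/L^3$ partitions of $t$ give sets $X$ that satisfy \eqref{typical}.

No prime greater than $L$ divides $h(X)$. By the Prime Number Theorem, the number of values of $h(X)$ compatible with \eqref{typical} is thus at most
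$$\prod_{p\le L}\frac{3L^{3/2}\log L}{p}=\exp\Bigl(\frac32L-L+o(L)\Bigr).$$
It follows that $\log m(\SSS_t)\ge(\log2-\frac12-o(1))L$. Since $L\ge\sqrt{8t}$ and $\sqrt8(\log2-\frac12)>0.54$, the lemma is proved.
\end{proof}

For classical groups we use powers of a semisimple element, in the spirit of \cite{Mo}.

\begin{thm}\label{simple}
There is an integer $r_0$ such that the following hold for every non-abelian simple group $S$ with $\rho=\rho(S)\ge r_0$, where $\kappa=\kappa(S)$.
\begin{enumerate}[\rm(a)]
\item $\kappa\ge\sqrt\rho/2$ and $\log|\Aut(S)|\le10\rho\kappa$.
\item If $S$ is alternating, then $\log|\Aut(S)|\le 2\kappa\sqrt\rho\log\rho$. If $S$ is classical, then $\rho\le8\kappa$.
\item More than $\rho^8$ irreducible characters of $S$ extend to $\Aut(S)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that $\rho$ is large, and let $d=\lfloor\rho/2\rfloor-1$. The number of partitions of $d$ then exceeds $\rho^8$.

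\smallskip
{\bf (I)} Let $S=\AAA_\rho$. By Lemmas~\ref{sym} and \ref{basic}(b), we have $\kappa\ge\sqrt\rho/2$. Hence
$$\log|\Aut(S)|\le\rho\log\rho\le2\kappa\sqrt\rho\log\rho\le10\rho\kappa.$$
If $\nu$ is a partition of $d$, then the first row of the partition $(\rho-d,\nu)$ is longer than its first column. The corresponding characters of $\SSS_\rho$ therefore restrict to distinct irreducible characters of $S$, which gives (c).

\smallskip
{\bf (II)} Let $S$ be classical over the field of order $q=p^f$, where the natural module is over $\mathbb{F}_{q^2}$ in the unitary case. Let $\widehat S$ be the corresponding finite group of adjoint type. Then $S\unlhd\widehat S$, $|\widehat S:S|\le\rho$ and $|\Out(S)|\le2\rho f\le\rho q$. The dual group $S^*$ of $\widehat S$ is of simply connected type. Each conjugacy class of semisimple elements $s\in S^*$ labels an irreducible character of $\widehat S$ of degree $|S^*:\mathbf{C}_{S^*}(s)|_{p'}$, and different classes label different characters (see \cite[\S8.4]{Ca}).

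The group $S^*$ acts on its natural module, which has dimension at most $\rho+1$, as a group $\mathrm{SL}$, $\mathrm{SU}$, $\mathrm{Sp}$ or $\Omega$. This image contains a natural subgroup $\SL_d(q)$, and hence an element $\bar s$ of order $N=(q^d-1)/(q-1)$ with an eigenvalue $\zeta$ of order $N$. Let $s\in S^*$ be a semisimple preimage of $\bar s$. Each of the $\varphi(N)$ invertible residues modulo $N$ has a representative $j$ coprime to the order of $s$, and all these powers $s^j$ have the same centralizer. If $s^j$ is conjugate to $s^i$, then $\zeta^j$ is an eigenvalue of $\bar s^{\,i}$. For fixed $i$, this leaves at most $\rho+1$ residues $j$. Therefore $m(\widehat S)\ge\varphi(N)/(\rho+1)$.

Now $\varphi(N)\ge\sqrt{N/2}\ge q^{(\rho-7)/4}$. By Lemma~\ref{basic}(b),
$$\exp(\kappa)\ge\frac{q^{(\rho-7)/4}}{(\rho+1)\rho^2(\rho q)^2}\ge q^{\rho/5}$$
when $\rho$ is large, independently of $q$. Since $|\Aut(S)|\le q^{2\rho^2}$, we obtain (a) and (b).

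By \cite[Theorems 2.4 and 2.5]{Mal}, every unipotent character of $S$ extends to its inertia group in $\Aut(S)$. For large $\rho$ this inertia group is $\Aut(S)$, except possibly for the characters with degenerate symbols in type $D$. The principal series unipotent characters are labelled by the irreducible characters of a Weyl group, which is $\SSS_\rho$ or has type $B_j$ or $D_j$ with $j\ge d$. In the first case we take all the labels. In the other two we take the labels $(\nu,\varnothing)$, with $\nu$ a partition of $j$, and these are not degenerate. This gives (c).
\end{proof}

\section{The action on the simple factors}

Let $\mu>0$. We shall say that $G$ satisfies {\bf\emph{Hypothesis M}} if $\log m(G)\le\mu$. By Lemma~\ref{basic}(a), the hypothesis passes to factor groups.

Throughout this section, $G$ satisfies Hypothesis M, and
$$M=S_1\times\cdots\times S_n$$
is a normal subgroup of $G$, where the $S_i$ are non-abelian simple groups, not necessarily isomorphic. We write $H\le\SSS_n$ for the permutation group that $G$ induces on the factors, and $\kappa(M)=\sum_i\kappa(S_i)$. If $\mathbf{C}_G(M)=1$, then
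\begin{equation}\label{order}
|G|\le|H|\prod_{i=1}^n|\Aut(S_i)|.
\end{equation}
When we say that $\mu$ is \emph{large}, we mean that it exceeds a suitable absolute constant. In that case we put
$$\Lambda=\mu^2\log\mu\qquad\text{and}\qquad \ell=(\log\mu)^3.$$

For any group $X$, let $t(X)$ be the largest $t\ge5$ such that $\AAA_t$ is a composition factor of $X$, with $t(X)=4$ if there is none. We use two bounds of Mar\'oti \cite[Corollaries 1.5 and 1.1]{Mar}. The first implies that
\begin{equation}\label{maroti1}
|X|\le t(X)^n\quad\text{for every }X\le\SSS_n.
\end{equation}
The second is that
\begin{equation}\label{maroti2}
|P|<50\,d^{\sqrt d}\quad\text{if $P\le\SSS_d$ is primitive and does not contain $\AAA_d$.}
\end{equation}

\begin{lem}\label{count}
We have $\kappa(M)\le\mu+2\log|H|$. If $\kappa(S_i)\ge4\log t(G)$ for all $i$, then $\kappa(M)\le2\mu$ and $\log|H|\le\mu$.
\end{lem}

\begin{proof}
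The image of $M$ in $G/\mathbf{C}_G(M)$ is isomorphic to $M$ and has index at most $|H|\prod_i|\Out(S_i)|$. By Lemma~\ref{basic},
$$\prod_im(S_i)\le m(M)\le m(G)|H|^2\prod_i|\Out(S_i)|^2,$$
which is the first claim. Under the extra assumption, \eqref{maroti1} gives $\log|H|\le n\log t(G)\le\kappa(M)/4$, and the second claim follows.
\end{proof}

\begin{lem}\label{large}
Suppose that $\mu$ is large.
\begin{enumerate}[\rm(a)]
\item $t(G)\le16\mu^2$.
\item If $\rho(S_i)>\ell$ for all $i$, then $\log|H|\le\mu$ and $\sum_i\log|\Aut(S_i)|\le48\Lambda$.
\item If all the $S_i$ are alternating of degree greater than $\ell$, then
$$\sum_i\log|\Aut(S_i)|\le12\mu\sqrt{t(G)}\log\mu.$$
\end{enumerate}
\end{lem}

\begin{proof}
Write $t=t(G)$, and suppose that $t>16\mu^2$. Some factor group of $G$ has a minimal normal subgroup that is a direct power of $\AAA_t$. Since $\kappa(\AAA_t)\ge\sqrt t/2\ge4\log t$, Lemma~\ref{count} applied to this factor group gives $\sqrt t/2\le2\mu$. This contradiction proves (a).

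Now assume that $\rho(S_i)>\ell$ for all $i$. Then $\kappa(S_i)\ge(\log\mu)^{3/2}/2\ge4\log(16\mu^2)$, so $\kappa(M)\le2\mu$ and $\log|H|\le\mu$ by Lemma~\ref{count}. If $S_i$ is alternating, then Theorem~\ref{simple} and $\log t\le3\log\mu$ give
$$\log|\Aut(S_i)|\le6\kappa(S_i)\sqrt t\log\mu\le24\kappa(S_i)\mu\log\mu.$$
If $S_i$ is classical, then
$$\log|\Aut(S_i)|\le80\kappa(S_i)^2\le160\kappa(S_i)\mu\le24\kappa(S_i)\mu\log\mu.$$
Summing over $i$ proves (b) and (c).
\end{proof}

For factors of smaller rank, the term $2\log|H|$ in Lemma~\ref{count} cannot be absorbed in this way. To control it, we use the following version of the argument of \cite[Lemma 5.2]{BCDNT}, which treats a single subset.

\begin{lem}\label{stabilizer}
Let $\Delta$ be an orbit of $H$, and let $S\cong S_i$ for $i\in\Delta$. Suppose that $S$ has $J$ non-principal irreducible characters that extend to $\Aut(S)$. Let $Y_1,\dots,Y_J$ be disjoint subsets of $\Delta$, and let $T$ be the subgroup of $G$ that stabilizes each of them. Then $T/M$ satisfies Hypothesis M.
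\end{lem}

\begin{proof}
Call these characters $\phi_1,\dots,\phi_J$. Put $\phi_0=1_S$, and let $Y_0$ be the complement of $Y_1\cup\dots\cup Y_J$ in $\Delta$. Let $\theta\in\Irr(M)$ have $i$th component $\phi_j$ if $i\in Y_j$, and principal $i$th component if $i\notin\Delta$. The $\phi_j$ are distinct and $\Aut(S)$-invariant, so the inertia group of $\theta$ in $G$ is $T$.

Conjugation on $\prod_{i\in\Delta}S_i$ maps $T$ into
$$\prod_{j=0}^J\bigl(\Aut(S)\wr\Sym(Y_j)\bigr).$$
Let $V_j$ be an $\Aut(S)$-module that affords an extension of $\phi_j$. The $j$th wreath product acts on $V_j^{\otimes|Y_j|}$, with $\Sym(Y_j)$ permuting the tensor factors. The tensor product of these modules affords an extension $\hat\theta\in\Irr(T)$ of $\theta$. By Gallagher's theorem and the Clifford correspondence (\cite[Corollary 6.17 and Theorem 6.11]{Is}), the map $\beta\mapsto(\beta\hat\theta)^G$ is an injection of $\Irr(T/M)$ into $\Irr(G)$. It multiplies every degree by $|G:T|\theta(1)$, so $m(T/M)\le m(G)$.
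\end{proof}

\begin{lem}\label{gain}
Suppose that $\mu$ is large and that $n\le\mu^3$. Let $r$ be an integer with $\max(r_0,3)\le r\le\ell$. If $\rho(S_i)\ge r$ for all $i$, then $t(H)\le\mu^2/r^6$.
\end{lem}

\begin{proof}
Suppose that $t=t(H)>\mu^2/r^6$. Then $t>\mu^2/(\log\mu)^{18}$, so $t$ is large and $n\le t^{8/5}$.

We first locate $\AAA_t$ in the action of $H$. Every composition factor of a subdirect product is a composition factor of one of its factors. Hence $\AAA_t$ is a composition factor of the group $X$ induced by $H$ on some orbit $\Delta$. Fix $x\in\Delta$ and an unrefinable chain of subgroups
$$X_x=X_0<X_1<\dots<X_s=X.$$
Let $K_j$ be the core of $X_j$ in $X$, and let $P_j$ be the primitive group induced by $X_j$ on the cosets of $X_{j-1}$. Then $K_0=1$, $K_s=X$, and $K_j/K_{j-1}$ is a subdirect product of copies of a normal subgroup of $P_j$. So $\AAA_t$ is a composition factor of some $P=P_j$. The degree $d$ of $P$ is at most $t^{8/5}$, and thus $50\,d^{\sqrt d}<t!/2\le|P|$. By \eqref{maroti2}, $P$ contains $\AAA_d$, and therefore $d=t$.

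The $X_j$-orbit $\Gamma$ of $x$ is a block for $X$. It is the union of $t$ smaller blocks, which the stabilizer of $\Gamma$ permutes as $\AAA_t$ or $\SSS_t$. Let $J=r^8$ and $u=\lfloor t/J\rfloor$, so that $u$ is large and $u\ge t/(2J)$. Choose disjoint subsets $Y_1,\dots,Y_J$ of $\Gamma$, each a union of $u$ of the smaller blocks, and let $T\le G$ be their common stabilizer. By Theorem~\ref{simple}(c) and Lemma~\ref{stabilizer}, $T/M$ satisfies Hypothesis M.

Since $\Gamma$ is a block, $T$ stabilizes $\Gamma$. The action on the smaller blocks inside $Y_1\cup\dots\cup Y_J$ maps $T/M$ onto a subgroup of index at most $2$ in $(\SSS_u)^J$. By Lemmas~\ref{basic} and \ref{sym},
$$\mu\ge J\log m(\SSS_u)-\log4\ge J\sqrt u/2\ge\sqrt{Jt}/3.$$
Hence $t\le9\mu^2/r^8\le\mu^2/r^6$, a contradiction.
\end{proof}

Fix an integer $r_1\ge\max(r_0,267)$ such that $3\log r\le\sqrt r/8$ for all $r\ge r_1$.

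\begin{thm}\label{scales}
Suppose that $\mu$ is large, and let $r$ be an integer with $r_1\le r\le\ell$. If $\rho(S_i)\ge r$ for all $i$, then
\begin{enumerate}[\rm(a)]
\item $\log|H|\le\Lambda/r^2$, and
\item $\sum_{\rho(S_i)\le\ell}\log|\Aut(S_i)|\le120\Lambda/r$.
\end{enumerate}
\end{thm}

\begin{proof}
We fix $\mu$ and use downward induction on $r$, for all pairs $(G,M)$ simultaneously. Note that $\mu\le\Lambda/\ell^3$, since $\mu$ is large.

\smallskip
{\bf (I)} We begin with (a). Let $K$ be the largest normal subgroup of $H$ with $t(K)<r^3$. By \eqref{maroti1}, Theorem~\ref{simple}(a) and Lemma~\ref{count},
\begin{equation}\label{kernel}
\log|K|\le3n\log r\le\frac{n\sqrt r}{8}\le\frac{\kappa(M)}4\le\frac\mu4+\frac12\log|H|.
\end{equation}

The group $X=H/K$ is a factor group of $G$, so it satisfies Hypothesis M. Its socle is a direct product (possibly empty) of alternating groups of degree at least $r^3$, and has trivial centralizer in $X$. Let $H_1$ be the permutation group induced by $X$ on these factors. We estimate $\log|X|$ by \eqref{order}.

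If $r^3\le\ell$, then by induction $\log|H_1|\le\Lambda/r^6$, and the factors of degree at most $\ell$ contribute at most $120\Lambda/r^3$. If $r^3>\ell$, then there are no such factors, and $\log|H_1|\le\mu\le\Lambda/r^3$ by Lemma~\ref{large}(b). In both cases, Lemma~\ref{large}(c) applies to the product of the factors of degree greater than $\ell$. Hence
$$\log|X|\le121\Lambda/r^3+12\mu\sqrt{t(H)}\log\mu.$$
By \eqref{kernel} we have $\log|H|\le\mu/2+2\log|X|$, and so
\begin{equation}\label{twice}
\log|H|\le243\Lambda/r^3+24\mu\sqrt{t(H)}\log\mu.
\end{equation}

We use \eqref{twice} twice. First, $t(H)\le16\mu^2$ by Lemma~\ref{large}(a), so $\log|H|\le97\Lambda$. Lemma~\ref{count} then gives
$$n\le\kappa(M)\le\mu+194\Lambda\le\mu^3.$$
Thus Lemma~\ref{gain} applies, and $t(H)\le\mu^2/r^6$. Returning to \eqref{twice}, we get
$$\log|H|\le267\Lambda/r^3\le\Lambda/r^2.$$

\smallskip
{\bf (II)} We now prove (b). For each $j\ge0$ with $2^jr\le\ell$, let $M_j$ be the product of the $S_i$ with $2^jr\le\rho(S_i)<2^{j+1}r$. Then $M_j\unlhd G$. Part (a) is known for $2^jr$, by (I) if $j=0$ and by induction otherwise. So Lemma~\ref{count} gives
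$$\kappa(M_j)\le\mu+2\Lambda/(2^jr)^2\le3\Lambda/(2^jr)^2.$$
By Theorem~\ref{simple}(a), the factors of $M_j$ contribute at most
$$10\cdot2^{j+1}r\,\kappa(M_j)\le60\Lambda/(2^jr)$$
to the sum in (b). Summing over $j$ completes the proof.
\end{proof}

\section{Non-solvable groups}

It remains to handle the composition factors of bounded rank. For an integer $r\ge5$, let $R_r(G)$ be the largest normal subgroup of $G$ all of whose non-abelian composition factors have rank less than $r$. The socle of $G/R_r(G)$ has trivial centralizer, and it is a direct product of non-abelian simple groups of rank at least $r$. The next lemma uses the method of \cite{Py}.

\begin{lem}\label{bounded}
For each $r\ge5$ there is $\beta>0$ such that $k(G)\ge|G|^\beta$ whenever $\Sol(G)=1$ and $R_r(G)=G$.
\end{lem}

\begin{proof}
All constants in this proof depend only on $r$. For a non-abelian simple group $S$, let $k^*(S)$ be the number of orbits of $\Aut(S)$ on $S$. Apart from finitely many groups, those with $\rho(S)<r$ are of Lie type and of bounded Lie rank. If $q$ is the order of the underlying field, then $k(S)\ge cq$ for some constant $c>0$, $|\Out(S)|=O(\log q)$ and $|\Aut(S)|\le q^{O(1)}$ (see \cite[\S3]{BMT}). Since $k^*(S)\ge\max(2,k(S)/|\Out(S)|)$, there is $\gamma>0$ such that $k^*(S)\ge|\Aut(S)|^\gamma$ whenever $\rho(S)<r$.

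Let $M=S_1\times\dots\times S_n$ be the socle of $G$, and let $H$ be the group induced on its factors. Then $t(H)\le r$, so $|H|\le r^n$ by \eqref{maroti1}. By \cite[Theorem 1]{BP}, a subgroup $H\le\SSS_n$ with $t(H)\le r$ has at least $2^{c'n/r}$ orbits on the subsets of $\{1,\dots,n\}$, where $c'>0$ is absolute. Elements of $M$ whose supports lie in different orbits are not conjugate in $G$. Hence $k(G)\ge2^{c'n/r}$, and $|H|\le k(G)^{C}$ for some constant $C$.

The kernel of $G\to H$ has at least $\prod_ik^*(S_i)$ orbits on $M$, so $\prod_ik^*(S_i)\le k(G)|H|$. By \eqref{order},
$$|G|\le|H|\bigl(k(G)|H|\bigr)^{1/\gamma}\le k(G)^{C+(C+1)/\gamma},$$
as required.
\end{proof}

\begin{prop}\label{reduce}
For each $r\ge5$ there is a constant $D_r$ such that, for every group $G$,
$$|G:\Phi(G)|\le\bigl(2m(G)|G:R_r(G)|\bigr)^{D_r}.$$
\end{prop}

\begin{proof}
Lemma~\ref{bounded} applies to the normal subgroup $R_r(G)/\Sol(G)$ of $G/\Sol(G)$. By Lemma~\ref{transfer}, $|G:\Sol(G)|$ is at most a power of $2m(G)|G:R_r(G)|$, with exponent depending only on $r$. Now use Theorem~\ref{solvable}.
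\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\mu=\log m$, so that $\mu>1$ and $G$ satisfies Hypothesis M. For (c), we may assume that $r\ge5$. Then $R_r(G)=G$, and Proposition~\ref{reduce} gives the result.

For (b), we may assume that $t\ge4$. Choose an integer $r>\max(r_0,t)$ with $\sqrt r/2\ge4\log t$. The factors $S_i$ of the socle of $G/R_r(G)$ are classical, and the second part of Lemma~\ref{count} applies to them. By \eqref{order} and Theorem~\ref{simple},
$$\log|G:R_r(G)|\le\mu+80\sum_i\kappa(S_i)^2\le\mu+320\mu^2.$$
Again Proposition~\ref{reduce} gives the result.

For (a), we may assume that $\mu$ is large, since the result for one value of $m$ implies it for all smaller values $m\ge3$, with a larger constant. In particular $\ell\ge r_1$. Apply Theorem~\ref{scales}, with $r=r_1$, to the socle of $G/R_{r_1}(G)$, and apply Lemma~\ref{large}(b) to the product of its factors of rank greater than $\ell$. By \eqref{order},
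$$\log|G:R_{r_1}(G)|\le\Lambda/r_1^2+120\Lambda/r_1+48\Lambda\le50\mu^2\log\mu.$$
A last application of Proposition~\ref{reduce} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary B]
An irreducible character of degree $d$ is either afforded by a real representation, or is one of at most two constituents of an irreducible real representation of dimension $2d$. So $m(G)\le3m$ under either hypothesis.

Let $m_1=3m|G:\Phi(G)|^2$. By Theorem A(a), $\log m_1=O((\log m)^2\log\log m)$, and by Lemma~\ref{basic}(b), $m(\Phi(G))\le m_1$. Let $P\ne1$ be a Sylow $p$-subgroup of the nilpotent group $\Phi(G)$. Then $m(P)\le m_1$. Counting linear characters gives $p\le m_1$, and Lemma~\ref{basic}(c) gives $k(P)\le2m_1\log_2|P|$. By \cite[Theorem 1.1]{J2}, there is an absolute constant $c>0$ such that
$$k(P)\ge c\log|P|\,\frac{\log\log|P|}{\log\log\log|P|}$$
for every sufficiently large nilpotent group $P$. Hence $\log|P|\le\exp(O(m_1^2))$. There are at most $m_1$ primes $p$, and $|G:\Phi(G)|\le m_1$. Therefore $\log|G|\le\exp(O(m_1^2))$, which is the required bound.
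\end{proof}

\section{Characters over a normal subgroup}

As in \cite[\S4]{BCDNT}, we use the fact that a regular orbit of $K$ on the characters of an abelian group $A$ gives an irreducible character of $A\rtimes K$ of degree $|K|$. We shall arrange that every orbit over $\lambda$ is regular.

\begin{proof}[Proof of Theorem C]
Let $e=|K|$ and $R=\mathbb{Z}/e\mathbb{Z}$, and let $\zeta$ be a primitive complex $e$th root of unity. Let $B$ be the additive group of the group ring $RK$, on which $K$ acts by left multiplication. Put $z=\sum_{x\in K}x$ and $Z=\langle z\rangle$, and define $\lambda\in\Irr(Z)$ by $\lambda(z)=\zeta$. The irreducible characters of $B$ are the maps
$$\theta_a\Bigl(\sum_xb_xx\Bigr)=\zeta^{\sum_xa(x)b_x},$$
where $a$ runs over the functions $K\to R$. The character $\theta_a$ lies over $\lambda$ exactly when $\sum_xa(x)=1$.

First take $A=B$ and $G=A\rtimes K$, so that $Z$ is central in $G$. Suppose that $g\in K$ has prime order $p$ and fixes $\theta_a$. Then $a$ is constant on the cosets $\langle g\rangle x$, so $\sum_xa(x)\in pR$. Since $p$ divides $e$, this sum is not $1$. Hence every member of $\Irr(A|\lambda)$ has inertia group $A$, and induces irreducibly to $G$. So every member of $\Irr(G|\lambda)$ has degree $e$.

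If $K$ is perfect, take instead for $A$ the augmentation ideal of $RK$, which contains $z$. Since $A/A^2\cong R\otimes K/K'=0$, we have $[A,K]=A$, and $G=A\rtimes K$ is perfect. Every member of $\Irr(A|\lambda)$ is the restriction of some $\theta_a$ with $\sum_xa(x)=1$. Suppose that $g\in K$ has prime order $p$ and fixes this restriction. Then $a(gx)-a(x)$ is a constant $c\in R$. Summing $a$ over each coset $\langle g\rangle x$, we get
$$1=\sum_xa(x)\in c\,\frac{e(p-1)}2+pR.$$
The integer $e(p-1)/2$ is divisible by $p$. This is clear if $p$ is odd, and it holds for $p=2$ because a perfect group of even order has order divisible by $4$. So $1\in pR$, a contradiction, and we conclude as before.
\end{proof}

\end{document}
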